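\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bmu}{\boldsymbol\mu}

\begin{document}

\title{Exact Motion of the Center of Mass and Spin in\\ Asymptotically Flat Einstein-Maxwell Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center of mass and spin of an isolated source of gravitational and electromagnetic radiation are constructed at null infinity, with no expansion in the velocity, the amplitude or the multipole order. For bounded asymptotic data with positive final mass, we prove that a center of mass cut passes through every point of null infinity, however strong the radiation is. Under an explicit BMS invariant inequality this cut is unique, and the cuts form a global foliation. They define a timelike worldline, for which we derive exact equations of Mathisson-Papapetrou-Dixon form. The results cover the regularized null cone cuts, their nonlinear version, and the nice sections. We compare the second order limit with the equations of Quiroga, and show by an example that low luminosity alone does not keep the cuts from crossing.
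\end{abstract}

\section{Introduction}

The binary coalescences observed since GW150914 \cite{LIGO} radiate energy, linear momentum and angular momentum, and leave a remnant that spins and recoils. To follow this process one needs a center of mass and a spin at each retarded time. In general relativity such quantities are attached to cuts of null infinity, $\scri$. Because of the supertranslations there are infinitely many independent ways to deform a cut, and the problem is to select a one-parameter family.

Kozameh and Quiroga \cite{KQ} proposed to take those solutions of the regularized null cone (RNC) cut equation on which the mass dipole vanishes. Quiroga \cite{Q} added the Maxwell field and obtained equations of motion for slow sources, with quadrupolar shear, dipolar electromagnetic radiation and a first order solution of the cut equation. The complex worldline of Adamo, Newman and Kozameh (ANK) \cite{ANK} is computed with similar truncations. Kozameh, Nieva and Quiroga \cite{KNQ} later allowed relativistic velocities, found spin-velocity couplings, and noted a resemblance to the Mathisson-Papapetrou equations. Their equations still rest on the linearized cuts.

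The closest nonperturbative work concerns the nice sections of Moreschi \cite{Mor88}, which are now used to fix the frame of numerical waveforms \cite{NR}. Dain and Moreschi \cite{MD,DM} proved that these sections form a four-parameter family, assuming a pointwise upper bound on the energy flux. Moreschi \cite{Mor03} then defined the center of mass section through a point of $\scri$ by the vanishing of a boost charge. The theorems of \cite{MD,DM} do not treat this additional equation. Other exact results include Helfer's center of mass at a given cut \cite{Helfer}, the balance laws in a fixed Bondi frame \cite{COS,CKWWY}, and the covariant charges at the two ends of $\scri$ of Javadinezhad and Porrati \cite{JP}. For perturbations of Kerr, a canonical foliation of $\scri$ is constructed in \cite{KSW}.

In this paper we solve the cut equation and the center of mass condition together, in the full theory.
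\begin{itemize}
\item A solution passes through every point of $\scri$, with no smallness assumption (Theorem \ref{t1}).
\item If the dimensionless number $\varepsilon$ of eq.~(\ref{eps}) is below $1/2$ on the solutions, they foliate $\scri$ (Theorem \ref{t2}). This number is computed in the rest frame of each cut and does not involve the recoil velocity.
\item The center of mass and spin then obey the exact equations (\ref{eomP})--(\ref{eomR}), which contain all gravitational and electromagnetic multipoles (Theorem \ref{t3}).
\item For decaying radiation the inequality always holds at early and late times. It holds at all times if the radiation is weak (Theorem \ref{t4}).
\end{itemize}

Section 2 introduces the asymptotic fields and the charges on an arbitrary cut. Section 3 contains the definitions and the main results. In Section 4 we compare with the perturbative equations, and Section 5 gives three applications. We close with some remarks on the scope of the results.

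\section{Asymptotically flat spacetime}

We use Gaussian units with $G=c=1$. In Bondi coordinates $(u,r,\theta^A)$ the metric is
\[
ds^2=\Big(1-\frac{2m}{r}\Big)du^2+2\,du\,dr-(r^2q_{AB}+rC_{AB})\,d\theta^Ad\theta^B+\dots
\]
Here $q_{AB}$ is the unit sphere metric, with derivative $D_A$, Laplacian $\Delta$ and radial unit vector $\bn$. The shear $C_{AB}$ is symmetric and trace-free, and the news is $N=\dot C$, where the dot is $\partial_u$.

The tangential electric and magnetic fields are $e/r$ and $\star e/r$ to leading order, with $\star e=\bn\times e$. The radial ones are $\rho/r^2$ and $\tilde\rho/r^2$. Thus $C$, $e$ and $\phi=\rho+i\tilde\rho$ carry the same information as the Newman-Penrose scalars $\sigma^0$, $\phi_2^0$ and $\phi_1^0$. We set
\[
\Psi=m-\tfrac14D^AD^BC_{AB},\qquad \cE=\tfrac18|N|^2+|e|^2,\qquad j=\rho\,e+\tilde\rho\,{\star e}.
\]
The field equations give
\begin{equation}\label{bianchi}
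\dot\Psi=-\cE,\qquad \dot\rho=D\cdot e,\qquad \dot{\tilde\rho}=D\cdot{\star e}.
\end{equation}

\subsection{Operators on the sphere}

We write $\av f=\frac1{4\pi}\int f\,d\Omega$, $\|f\|^2=\av{|f|^2}$ and $\|f\|_{H^1}^2=\|f\|^2+\|Df\|^2$. Let $k^a=(1,\bn)$. The translations are the functions $x\cdot k=x^0-\mathbf x\cdot\bn$. They form the kernel of
\[
(\cD f)_{AB}=2D_AD_Bf-q_{AB}\Delta f .
\]
Tensors in the range of $\cD$ are called electric, and $\Pi$ is the orthogonal projection onto them. If $f_\ell$ are the harmonic components of $f$, then
\begin{equation}\label{DD}
D^AD^B(\cD f)_{AB}=\Delta(\Delta+2)f,\qquad
\|\cD f\|^2=2\sum_\ell(\ell-1)\ell(\ell+1)(\ell+2)\|f_\ell\|^2 .
\end{equation}
A function $w$ containing only $\ell\ge2$ therefore satisfies
\begin{equation}\label{sob}
\|w\|_\infty\le\tfrac1{\sqrt6}\|\cD w\|,\qquad \|w\|_{H^1}\le\sqrt{\tfrac7{48}}\,\|\cD w\| .
\end{equation}
The first bound follows from $\|w_\ell\|_\infty\le\sqrt{2\ell+1}\,\|w_\ell\|$, the Cauchy-Schwarz inequality and
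\[
\sum_{\ell\ge2}\frac{2\ell+1}{(\ell-1)\ell(\ell+1)(\ell+2)}
=\sum_{\ell\ge2}\Big[\frac1{\ell^2-1}-\frac1{(\ell+1)^2-1}\Big]=\frac13 .
\]
The second holds for each $\ell$, the worst case being $\ell=2$.

A conformal Killing field $Y$ acts on supertranslations and on shear tensors by $\cK_Y=\mathcal L_Y-\frac12D\cdot Y$, and
\begin{equation}\label{skew}
\cD\cK_Y=\cK_Y\cD,\qquad 2\,C\cdot\cK_YC=D\cdot(Y|C|^2).
\end{equation}
Hence $\cK_Y$ is antisymmetric on shear tensors and commutes with $\Pi$. We use the basis $Y^{ab}=k^bDk^a-k^aDk^b$, whose operators $\cK^{ab}$ satisfy
\begin{equation}\label{Kx}
\cK^{ab}(x\cdot k)=k^ax^b-k^bx^a .
\end{equation}

Under Lorentz transformations $k^a$ and the supertranslations have conformal weight $1$, and $\Psi$ has weight $-3$. The average of a function of weight $-2$ is invariant, and $\cD$, its adjoint and $\Pi$ are covariant \cite{NP}. The $\ell\le1$ part of a supertranslation is not covariant. Given a future unit timelike vector $U^a$, we use instead
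\begin{equation}\label{pi}
(\pi_Uf)^a=\av{f\Big[\frac{4U^a}{(U\cdot k)^3}-\frac{3k^a}{(U\cdot k)^4}\Big]} .
\end{equation}
This is a Lorentz vector. In the rest frame of $U$ it equals $(\av f,-3\av{f\bn})$, so $\pi_U(x\cdot k)=x$. The same kernel appears in the linearized nice section equation \cite{MD}, and the rest frame is also used to fix the low harmonics in \cite{JP}. A subscript $\perp$ on a four-vector denotes its part orthogonal to $U$.

\subsection{Charges on an arbitrary cut}

For a cut $u=Z(\theta)$ we write $C_Z(\theta)=C(Z(\theta),\theta)$, and likewise for other fields. A star denotes the value on the cut in the supertranslated frame $u^*=u-Z$. The fields $N$ and $e$ are unchanged, while
\begin{equation}\label{star}
\begin{aligned}
C^*&=C_Z-\cD Z, & m^*&=\Psi_Z+\tfrac14D^AD^B(C_Z)_{AB},\\
\phi^*&=\phi_Z+(e+i\,{\star e})\cdot DZ,\qquad & j^*&=j_Z+|e|^2DZ .
\end{aligned}
\end{equation}

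Let $\cQ_\xi[Z]$ be the Dray-Streubel charge \cite{DS} of the BMS field $\xi=f\partial_u+Y$, where $f=\alpha(\theta)+\frac u2D\cdot Y$. We take two facts from the literature \cite{DS,WZ,FN,BGP}. For $Y=0$ the charge on $u=0$ is $\av{\alpha m}$, and for every $\xi$ and $Z$
\begin{equation}\label{balance}
\cQ_\xi[Z]=\cQ_\xi[0]-\av{\int_0^Z\Big[f\cE+\tfrac18N\cdot(\cK_YC-\cD\alpha)+j\cdot Y\Big]du}.
\end{equation}
The integral is the Ashtekar-Streubel flux plus the flux of the Maxwell stress tensor. For $Y=0$ it gives $\cQ_\xi[Z]=\av{\alpha\Psi_Z+\frac18C_Z\cdot\cD\alpha}$. In particular, the Bondi momentum is
\[
P^a[Z]=\av{\Psi_Zk^a}=\av{m^*k^a},\qquad M^2=P^aP_a,\qquad U^a=P^a/M .
\]

The field $\xi$ is tangent to the cut exactly when $\alpha=\cK_YZ$. For such fields the charge is the linkage used in \cite{KQ,Q}; see \cite{WZ}. The tangent fields with $Y=Y^{ab}$ define the angular momentum tensor of the cut. By (\ref{balance}),
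\begin{equation}\label{J}
\begin{split}
J^{ab}[Z]=J^{ab}[0]&-\av{\int_0^Z\Big[\tfrac u2(D\cdot Y^{ab})\,\cE+\tfrac18N\cdot\cK^{ab}C+j\cdot Y^{ab}\Big]du}\\
&+\av{\Psi_Z\,\cK^{ab}Z}+\tfrac18\av{C_Z\cdot\cK^{ab}\cD Z}.
\end{split}
\end{equation}
Both $P^a$ and $J^{ab}$ are Lorentz tensors that depend only on the cut.

Now deform the cut with velocity $V=Z'$. Differentiating (\ref{J}) and suppressing the indices $ab$, we get
\[
J'=-\av{V\Big[\tfrac12Z(D\cdot Y)\cE+\cE\,\cK Z+\tfrac18N\cdot\big((\cK C)_Z-\cK\cD Z\big)+j\cdot Y\Big]}+\av{m^*\cK V}.
\]
The first two terms in the bracket add up to $\cE\,Y\cdot DZ$. The gravitational part of this completes $(\cK C)_Z$ to $\cK(C_Z)$, and the Maxwell part completes $j$ to $j^*$. In the last term we split
\begin{equation}\label{split}
V=v\cdot k+w,\qquad v=\pi_UV,\qquad \pi_Uw=0,
\end{equation}
and use (\ref{Kx}). The result is
\begin{equation}\label{var}
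P^{a\prime}=F^a,\qquad J^{ab\prime}=P^av^b-P^bv^a+T^{ab},
\end{equation}
with force and torque
\begin{align}
F^a[V]&=-\av{V\cE\,k^a},\label{F}\\
T^{ab}[V,w]&=\av{m^*\cK^{ab}w}-\av{V\big(\tfrac18N\cdot\cK^{ab}C^*+j^*\cdot Y^{ab}\big)}.\label{T}
\end{align}

\section{Spin and Center of Mass}

From now on we assume that, in some Bondi frame,
\begin{itemize}
\item[(H1)] the data are smooth on $\scri=\mathbb R\times S^2$, and $C$, $DC$, $DDC$, $m$ and $\phi$ are bounded;
\item[(H2)] the final Bondi momentum $P_+^a$ is future timelike, with mass $M_+>0$.
\end{itemize}
The bounds in (H1) may be arbitrarily large. They make $\Psi$ bounded, so $\int\cE\,du$ is bounded by (\ref{bianchi}), and the limits $P_\pm$ at $u\to\pm\infty$ exist. Moreover $P[Z]=P_++\av{k\int_Z^\infty\cE\,du}$, where the last term is future causal or zero. Hence $M[Z]\ge M_+$, and $U[Z]$ stays in a compact set as $Z$ ranges over all cuts.

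\subsection{Regularized null cone cuts and related equations}

Since $\av{k^a(U\cdot k)^{-3}}=U^a$, the function $M(U\cdot k)^{-3}-\Psi_Z$ has no $\ell\le1$ part. By (\ref{DD}) there is a unique electric tensor $\cW[Z]$ with
\begin{equation}\label{W}
\tfrac14D^AD^B\cW_{AB}=M(U\cdot k)^{-3}-\Psi_Z .
\end{equation}
It is bounded in the Sobolev space $H^2$, uniformly in $Z$. We fix two real numbers $\kappa,\nu$ and consider the cut equation
\begin{equation}\label{cut}
\cD Z=\cG[Z],\qquad \cG[Z]=\kappa\,\Pi C_Z+\nu\,\cW[Z].
\end{equation}
Taking the double divergence identifies the following cases.
\begin{center}
\begin{tabular}{cl}
$(\kappa,\nu)$ & cuts\\ \hline
$(2,0)$ & RNC cuts, $\bar\eth^2\eth^2Z=\bar\eth^2\sigma^0+\eth^2\bar\sigma^0$ \cite{KQ,Q}\\
$(2,-1)$ & their nonlinear version \cite{KNQ}, with $\ell\ge2$ taken in the rest frame\\
$(1,0)$ & cuts with no electric shear (compare \cite{Helfer})\\
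$(0,1)$ & nice sections \cite{Mor88}
\end{tabular}
\end{center}
Equation (\ref{cut}) is always Poincar\'e covariant. Under a supertranslation $\alpha$, each of $\cD Z$, $\Pi C_Z$ and $\cW$ changes by $-\cD\alpha$. The equation is therefore BMS invariant when $\kappa+\nu=1$, as in the last three cases.

\subsection{Spin and Center of Mass Definitions}

\emph{Definition:} a center of mass cut is a smooth solution of (\ref{cut}) such that
\begin{equation}\label{com}
J^{ab}[Z]\,P_b[Z]=0 .
\end{equation}
Its spin tensor is $S^{ab}=J^{ab}[Z]$.

In the rest frame of $P$, eq.~(\ref{com}) says that the mass dipole vanishes, and $S^{ij}=\epsilon^{ijk}S^k$. This is the Tulczyjew-Dixon condition \cite{Dixon}. It is also the condition that \cite{Mor03} imposes, with a different charge, on nice sections.

\subsection{Existence of center of mass cuts}\label{s:ex}

Fix a point $p=(u_0,\theta_0)$ of $\scri$. For $Z\in H^2(S^2)$, define $\hat Z=\Phi(Z)$ by
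\begin{equation}\label{Phi}
\cD\hat Z=\cG[Z],\qquad \big(\pi_U(\hat Z-Z)\big)^a_\perp=\frac{J^{ab}P_b}{M^2},\qquad \hat Z(\theta_0)=u_0,
\end{equation}
where $J$, $P$ and $U$ are evaluated on $Z$. The first equation fixes $\hat Z$ up to a translation. The second fixes this translation up to a multiple of $U\cdot k>0$, and the third fixes the multiple.

Composition with a smooth function is a smooth map of $H^n(S^2)$ for $n\ge2$, and it is bounded on bounded sets. The last term of (\ref{J}) equals $-\frac18\av{\cK^{ab}(C_Z)\cdot\cD Z}$, so $J$ is defined on $H^2$. It follows that $\Phi$ is smooth and takes bounded sets of $H^2$ to bounded sets of $H^4$. Thus $\Phi$ is compact on $H^2$. A fixed point in $H^n$ lies in $H^{n+2}$ and is therefore smooth. The fixed points are exactly the center of mass cuts through $p$.

We next bound the solutions of $Z=s\Phi(Z)$ for $0\le s\le1$. The constants implied by $\lesssim$ do not depend on $Z$, $s$ or $p$. Write $Z=x\cdot k+z$ with $x=\pi_UZ$. Since $\cD z=s\,\cG[Z]$ and $U$ lies in a compact set, (H1) and (\ref{DD}) give
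\begin{equation}\label{zb}
\|z\|_{H^2}\lesssim1 .
\end{equation}
By (\ref{Kx}),
\[
J^{ab}=A^{ab}+P^ax^b-P^bx^a,\qquad J^{ab}P_b=A^{ab}P_b-M^2x_\perp^a,
\]
where $A^{ab}$ is the right side of (\ref{J}) with $\av{\Psi_Z\cK^{ab}Z}$ replaced by $\av{\Psi_Z\cK^{ab}z}$. That term is bounded by (\ref{zb}). In the last term of (\ref{J}), the antisymmetry (\ref{skew}) removes the part proportional to $\kappa$:
\[
\av{C_Z\cdot\cK\cD Z}=s\kappa\av{\Pi C_Z\cdot\cK\,\Pi C_Z}+s\nu\av{C_Z\cdot\cK\cW}=s\nu\av{C_Z\cdot\cK\cW}.
\]
So this term is bounded too. The flux integrand is $\lesssim|u|\cE+\sqrt\cE$ by (H1). Therefore
\begin{equation}\label{Ab}
|A|\lesssim1+h(\|Z\|_\infty),\qquad h(t)=\av{\int_{-t}^t\big(|u|\cE+\sqrt\cE\,\big)du}.
\end{equation}
The radiated energy is finite, so $h(t)=o(t)$ as $t\to\infty$. For the first term this follows from dominated convergence, and the second is $O(\sqrt t)$ by Cauchy-Schwarz.

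For $Z=s\hat Z$, the last two equations in (\ref{Phi}) become
\begin{equation}\label{xb}
x_\perp^a=s\,A^{ab}P_b/M^2,\qquad x\cdot k(\theta_0)=su_0-z(\theta_0).
\end{equation}
Together with (\ref{zb}) they give
\[
\|Z\|_\infty\lesssim\|Z\|_{H^2}\lesssim1+|x|\lesssim1+|u_0|+h(\|Z\|_\infty).
\]
As $h$ is sublinear, all these solutions lie in one ball of $H^2$. By homotopy invariance, the Leray-Schauder degree \cite{Deim} of $I-\Phi$ on any larger ball is that of the identity:
\begin{equation}\label{deg}
\deg(I-\Phi)=1 .
\end{equation}
So $\Phi$ has a fixed point, and we have proved the following.

\begin{theorem}\label{t1}
Assume (H1) and (H2). For any $\kappa$ and $\nu$, every point of $\scri$ lies on a center of mass cut.
\end{theorem}

\subsection{Uniqueness and the center of mass foliation}

Let $Z$ be a center of mass cut. In the rest frame of $P[Z]$ define the luminosities
\[
L_G=\tfrac18\|N\|^2,\qquad L_E=\|e\|^2,\qquad L=L_G+L_E .
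\]
In the same frame set $\beta=|\kappa|\sqrt{8L_G}+8|\nu|L/\sqrt6$ and
\begin{equation}\label{eps}
\varepsilon=\beta\bigg(\frac1{\sqrt6}+\sqrt{\frac7{48}}\,\frac{\|m^*-M\|}{M}\bigg)
+\sqrt{\frac{L_G}8}\,\frac{\|C^*\|_{H^1}}{M}+\sqrt{L_E}\,\frac{\|\phi^*\|}{M}+L\,\frac{|\mathbf S|}{M^2}.
\end{equation}
The starred rest frame is unique up to rotations, so $\varepsilon$ is a BMS invariant of the cut.

By (\ref{var}), the linearization of (\ref{cut}) and (\ref{com}) at $Z$ is the case $s=1$ of
\begin{equation}\label{lin}
\cD w=s\,\cG'[V],\qquad v_\perp^a=s\,H^a[V,w],\qquad H^a=\frac{T^{ab}P_b+S^{ab}F_b}{M^2}.
\end{equation}
Here $\cG'[V]=\kappa\Pi(VN)+\nu\cW'[V]$. These equations are Lorentz covariant, and we estimate them in the rest frame, where
\[
H^0=0,\qquad H^i=\frac{T^{i0}}M+\frac{(\mathbf S\times\mathbf F)^i}{M^2}.
\]
We claim that for any continuous $V$, any $s\in[0,1]$, and the function $w$ with $\ell\ge2$ that solves $\cD w=s\,\cG'[V]$,
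\begin{equation}\label{key}
\|w\|_\infty+|\mathbf H[V,w]|\le\varepsilon\,\|V\|_\infty .
\end{equation}

To prove this, take $\|V\|_\infty=1$. Then $\|\Pi(VN)\|\le\sqrt{8L_G}$. Write $\cW'[V]=\cD g$, with $g$ containing only $\ell\ge2$. In the rest frame the variation of $M(U\cdot k)^{-3}$ has only $\ell\le1$. So (\ref{W}) says that $\frac14\Delta(\Delta+2)g$ is the $\ell\ge2$ part of $V\cE$. By (\ref{DD}) and (\ref{sob}),
\[
\|\cD g\|^2=8\av{gV\cE}\le8L\|g\|_\infty\le\tfrac8{\sqrt6}L\,\|\cD g\| .
\]
Hence $\|\cD w\|\le\beta$, which gives $\|w\|_\infty\le\beta/\sqrt6$ and $\|w\|_{H^1}\le\sqrt{7/48}\,\beta$.

The component of $T^{i0}$ along a unit vector $\mathbf a$ corresponds to $Y=D\chi$, with $\chi=\mathbf a\cdot\bn$. For this field
\[
\cK_Yw=Y\cdot Dw+\chi w,\qquad \cK_YC^*=Y\cdot DC^*-\chi C^*,\qquad |Y|^2+\chi^2=1 .
\]
Thus $\|\cK_Yw\|\le\|w\|_{H^1}$ and $\|\cK_YC^*\|\le\|C^*\|_{H^1}$. Also $\av{\cK_Yw}=3\av{\chi w}=0$, so $m^*$ may be replaced by $m^*-M$ in (\ref{T}). Since $|j^*|=|\phi^*||e|$, Cauchy-Schwarz gives
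\[
|a^iT^{i0}|\le\sqrt{\tfrac7{48}}\,\beta\,\|m^*-M\|+\sqrt{L_G/8}\,\|C^*\|_{H^1}+\sqrt{L_E}\,\|\phi^*\| .
\]
Finally $|\mathbf F|\le L$. Adding these bounds proves (\ref{key}).

Suppose now that $\varepsilon<1/2$ and that $V=v^0-\mathbf v\cdot\bn+w$ solves (\ref{lin}). Then $\|V\|_\infty\le|v^0|+\varepsilon\|V\|_\infty$, and so
\begin{equation}\label{pos}
\|V-v^0\|_\infty\le|\mathbf v|+\|w\|_\infty\le\frac{\varepsilon}{1-\varepsilon}\,|v^0|,\qquad\text{where }\frac\varepsilon{1-\varepsilon}<1 .
\end{equation}
Hence \emph{a solution of (\ref{lin}) that vanishes at one point vanishes identically}. A sup norm argument of this kind is used in \cite{MD} for the nice section equation alone.

We use this fact to compute the index of $Z$ as a fixed point of $\Phi$. Both $\hat Z-Z$ and $J^{ab}P_b$ vanish there, so the variations of $U$ and $M$ drop out of the second equation in (\ref{Phi}). By (\ref{var}) the variation of its right side is $H-v_\perp$. Therefore $\hat V=d\Phi\,V$ is determined by
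\[
\cD\hat V=\cG'[V],\qquad(\pi_U\hat V)_\perp=H[V,w],\qquad\hat V(\theta_0)=0 .
\]
An eigenvector of $d\Phi$ with real eigenvalue $1/s\ge1$ would solve (\ref{lin}) and vanish at $\theta_0$. So there is no such eigenvalue. By the Leray-Schauder index formula \cite{Deim}, $Z$ is an isolated fixed point of index $+1$. If this is true of every fixed point, compactness leaves finitely many, and (\ref{deg}) shows that there is exactly one.

Suppose finally that $\varepsilon<1/2$ on all center of mass cuts. Then every point lies on exactly one of them, and we may label them by $u_0$ on a fixed generator $\theta_0$. The operator $d\Phi$ is compact and $I-d\Phi$ is injective on each $H^n$, so $I-d\Phi$ is invertible. By the implicit function theorem $Z$ is smooth in $(u_0,\theta)$. The function $V=\partial Z/\partial u_0$ solves (\ref{lin}) with $s=1$ and $V(\theta_0)=1$, so it is positive everywhere. We have proved the following.

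\begin{theorem}\label{t2}
Assume (H1) and (H2). If every center of mass cut through a point has $\varepsilon<1/2$, there is exactly one such cut. If this holds at every point, the center of mass cuts are the leaves of a smooth foliation of $\scri$.
\end{theorem}

To see the size of the condition, suppose that the four ratios $\|m^*-M\|/M$, $\|C^*\|_{H^1}/M$, $\|\phi^*\|/M$ and $|\mathbf S|/M^2$ are at most one. For all four cut equations in the table we then have $\varepsilon\le4.94\sqrt L+3.59L$. It suffices that
\[
L\le\frac{c^5}{121\,G}\approx3\times10^{50}\ \mathrm W ,
\]
which is about eight times the peak luminosity of GW150914 \cite{LIGO}. For nice sections $\varepsilon\le1.07\sqrt L+3.59L$, and $L\le c^5/16G$ suffices.

\subsection{Equations of motion}

We work on the foliation of Theorem \ref{t2}. By (\ref{pos}) the vector $v=\pi_UZ'$ is future timelike. We choose the parameter $\tau$ so that $v\cdot U=1$, and from now on a prime is $d/d\tau$. Then (\ref{pos}) gives $0<V<2\,U\cdot k$. Since $V$ is bounded and the leaves cover $\scri$, the parameter $\tau$ takes all real values.

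We define the center of mass worldline, in the Minkowski space of translations, by
\begin{equation}\label{R}
R^a(\tau)=\int^\tau(\pi_UZ')^a\,d\tau .
\end{equation}
For flat cuts $Z=x(\tau)\cdot k$ this is $x^a(\tau)$, up to a constant. We project $Z'$ because it is unchanged by supertranslations. The projection of $Z$ itself would change by $\pi_U\alpha$, which depends on time when the source recoils.

It remains to find $V$ from the fields on the cut. For continuous $V$, let $w_V$ solve $\cD w_V=\cG'[V]$ with $\pi_Uw_V=0$, and set
\[
\cB V=w_V+H[V,w_V]\cdot k .
\]
Equations (\ref{lin}) with $s=1$ and $v\cdot U=1$ read $V=U\cdot k+\cB V$. By (\ref{key}), $\cB$ has norm at most $\varepsilon$ in the sup norm of the rest frame. The solution is therefore a geometric series. Inserting it in (\ref{var}) and (\ref{lin}) gives the result.

\begin{theorem}\label{t3}
On the foliation of Theorem \ref{t2}, the worldline (\ref{R}) is timelike and is defined for all $\tau$. It satisfies $S^{ab}P_b=0$ and
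\begin{align}
P^{a\prime}&=F^a,\label{eomP}\\
S^{ab\prime}&=P^aR^{b\prime}-P^bR^{a\prime}+T^{ab},\label{eomS}\\
MR^{a\prime}&=P^a+T^{ab}U_b+M^{-1}S^{ab}F_b .\label{eomR}
\end{align}
The force and torque are (\ref{F}) and (\ref{T}), with $w=w_V$ and
\begin{equation}\label{series}
V=\sum_{n\ge0}\cB^n(U\cdot k).
\end{equation}
In the rest frame, keeping $n$ terms of the series leaves an error of at most $\varepsilon^n/(1-\varepsilon)$. If $\kappa+\nu=1$, the foliation is independent of the Bondi frame, and $P^a$, $S^{ab}$ and $R^{a\prime}$ are Lorentz tensors invariant under supertranslations.
\end{theorem}

One more derivative gives the equation of motion of the center of mass,
\begin{equation}\label{eom}
(MR^{a\prime})'=-\av{V\big(\tfrac18|N|^2+|e|^2\big)k^a}+\big(T^{ab}U_b+M^{-1}S^{ab}F_b\big)' .
\end{equation}
The first term is the recoil. The torque term couples the radiation to the mass aspect, the shear and the Coulombic Maxwell field, and the last term couples the recoil to the spin. Equations (\ref{eomP}) and (\ref{eomS}) have the form of Dixon's laws for an extended body \cite{Dixon}, with every quantity now defined at $\scri$.

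\section{Comparison with the perturbative equations}

Consider a burst supported in a bounded interval of $u>0$, with $C$, $e$ and $\phi$ proportional to a small parameter $\lambda$. Before the burst let $C=0$, let $m$ be a positive constant, and let $J^{i0}=0$. The initial spin is arbitrary. Theorem \ref{t4} below shows that the foliation exists for small $\lambda$, and it depends smoothly on $\lambda$ by the implicit function theorem. On bounded time intervals
\[
Z=\tau+O(\lambda),\qquad \cD Z=\kappa\Pi C+O(\lambda^2),\qquad \Psi_Z=M(U\cdot k)^{-3}+O(\lambda^2).
\]
In (\ref{T}), the term $\av{\Psi_Z\cK w}$ is $O(\lambda^3)$, because $\av{(U\cdot k)^{-3}\cK w}=0$. The terms containing $\kappa$ are $\frac\kappa8\av{\Pi C\cdot\cK\Pi N+\Pi N\cdot\cK\Pi C}$, which vanish by (\ref{skew}). Thus, for every cut equation and all multipoles,
\begin{equation}\label{weak}
F^a=-\av{\cE k^a}+O(\lambda^3),\qquad T^{ab}=-\av{\tfrac18N\cdot\cK^{ab}C+j\cdot Y^{ab}}+O(\lambda^3),
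\end{equation}
with the fields evaluated at $u=\tau$.

The truncation used in \cite{Q} is
\begin{gather*}
C=\sqrt2\,\big(\sigma_R^{TT}+\star\sigma_I^{TT}\big),\qquad e=\bn\times(\bn\times\bp'')+\bn\times\bmu'',\\
\rho=Q+2\,\bn\cdot\bp',\qquad\tilde\rho=2\,\bn\cdot\bmu' .
\end{gather*}
Here $\sigma^{ij}_{R}$ and $\sigma^{ij}_I$ are symmetric and trace-free, $TT$ is the transverse trace-free part, and $\star$ acts on the first index. The vectors $\bp$ and $\bmu$ are the electric and magnetic dipoles. The averages needed are $\av{n^in^j}=\delta^{ij}/3$ and
\[
\av{A^{TT}\cdot B^{TT}}=\tfrac25A^{ij}B^{ij},\qquad\av{n^iA^{TT}\cdot\star B^{TT}}=-\tfrac4{15}\epsilon^{ijk}A^{jl}B^{kl}.
\]
The gravitational part of $T^{i0}$ vanishes, since $\cK$ commutes with $\Pi$ and the remaining integrands are odd in $\bn$. Up to $O(\lambda^3)$, Theorem \ref{t3} becomes
\begin{align}
P^{i\prime}&=\tfrac2{15}\epsilon^{ijk}\sigma_R^{jl\prime}\sigma_I^{kl\prime}+\tfrac23(\bmu''\times\bp'')^i,\label{c1}\\
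M\mathbf R'&=\mathbf P+\tfrac23Q\,\bp''+\tfrac23(\bmu'\times\bp')'+M^{-1}\mathbf S\times\mathbf P',\label{c2}\\
S^{i\prime}&=\tfrac15\epsilon^{ijk}\big(\sigma_R^{jl\prime}\sigma_R^{kl}+\sigma_I^{jl\prime}\sigma_I^{kl}\big)
+\tfrac23\big(\bp''\times\bp'+\bmu''\times\bmu'-Q\,\bmu''\big)^i.\label{c3}
\end{align}
The derivative of (\ref{c2}) reproduces the gravitational recoil, the radiation reaction force and both pure dipole forces of \cite{Q}, with the same coefficients. In particular, the coefficient of $\bmu''\times\bp''$ is $2/3$, where the ANK equation quoted in \cite{Q} has $4/3$. The terms of \cite{Q} that contain $Q\sigma$ are of third order here, and we do not compare them. There are three differences.

\begin{itemize}
\item The term $\mathbf S\times\mathbf P'/M$ is absent from \cite{Q}. It comes from imposing (\ref{com}) in the rest frame, and it is the spin-velocity coupling found in \cite{KNQ}.

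\item The relation between position and mass dipole in \cite{Q} contains $\frac8{5\sqrt2}\sigma_R^{ij}P^j$. This gives a force linear in the radiation for a moving source, but none for a source at rest. The reason is that the position $X^i$ of \cite{Q} is read from the $\ell=1$ part of $Z$ in a fixed frame. The first order RNC cut is $Z=t-\mathbf X\cdot\bn+\sigma_R^{ij}n^in^j/\sqrt2$. Expanding (\ref{pi}) to first order in $\mathbf P$ gives
\[
M(\pi_UZ)^i=MX^i-\tfrac{12}{\sqrt2}P^j\sigma_R^{kl}\av{n^in^jn^kn^l}=MX^i-\tfrac8{5\sqrt2}\sigma_R^{ij}P^j .
\]
The covariant projection removes exactly this term.

\item The spin equation of \cite{Q} has $\bmu'\times\bmu''$ where (\ref{c3}) has $\bmu''\times\bmu'$. The sign in (\ref{c3}) is the one required by the duality $\bp\to\bmu$, $\bmu\to-\bp$ at $Q=0$.
\end{itemize}

\section{Applications}

\subsection{Early times, late times and weak radiation}

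The condition in Theorem \ref{t2} refers to the center of mass cuts themselves. We now derive it from the Bondi data. Suppose that
\begin{equation}\label{decay}
(1+|u|)\big(|N|+|DN|+|e|\big)+(1+|u|)^2|\dot N|\le\lambda\le\lambda_0 .
\end{equation}
Then $h(t)\lesssim\log(2+t)$ in (\ref{Ab}). Let $Z=x\cdot k+z$ be a center of mass cut through $(u_0,\theta_0)$, decomposed as in Section \ref{s:ex}, and put $t=x\cdot U$. Equation (\ref{xb}) gives $|x_\perp|\lesssim\log(2+|x|)$. Hence $|x|\lesssim1+|t|$ and
\[
Z=t\,U\cdot k+O\big(\log(2+|t|)\big).
\]
It follows that $1+|Z(\theta)|$ is comparable to $1+|t|$ for every $\theta$. It is therefore comparable to $\Lambda=1+|u_0|$. Moreover $\|Z\|_{H^2}\lesssim\Lambda$ and $|\mathbf S|\lesssim\Lambda$.

On the cut we thus have $|N|+|DN|+|e|\lesssim\lambda/\Lambda$ and $|\dot N|\lesssim\lambda/\Lambda^2$. The chain rule gives
\[
|DD(C_Z)|\lesssim1+|DN||DZ|+|\dot N||DZ|^2+|N||DDZ| .
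\]
Since $\|DZ\|_{L^4}\lesssim\|Z\|_{H^2}$, we obtain $\|C_Z\|_{H^2}\lesssim1$. By (\ref{star}) and (\ref{cut}), the norms $\|m^*\|$, $\|C^*\|_{H^1}$ and $\|\phi^*\|$ are bounded, while $L\lesssim\lambda^2/\Lambda^2$. These bounds also hold in the rest frame, because $U$ lies in a compact set. Substituting in (\ref{eps}) gives the following.

\begin{theorem}\label{t4}
Assume (H1), (H2) and (\ref{decay}). Every center of mass cut through $(u_0,\theta_0)$ satisfies
\[
\varepsilon\le\frac{K\lambda}{1+|u_0|},
\]
where $K$ depends only on $\kappa$, $\nu$, $\lambda_0$, the bounds in (H1), an upper bound for $|J[0]|$ and a lower bound for $M_+$. Thus exactly one center of mass cut passes through each point with $1+|u_0|>2K\lambda$. If $2K\lambda<1$, these cuts foliate all of $\scri$.
\end{theorem}

By (\ref{pos}), it also follows that $R^{a\prime}\to P_\pm^a/M_\pm$ at the two ends of $\scri$, whatever happens in between. The final velocity of the center of mass is the one given by the final Bondi momentum.

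\subsection{Charged particle}

In the gravitational charged particle of \cite{Q}, the centers of mass and of charge coincide. We treat the spinless case without gravitational radiation, at any velocity. Take $C=0$ and $\nu=0$, so that $Z=R\cdot k$. Suppose the Maxwell data are the Li\'enard-Wiechert data of a charge $Q$ on the worldline $R$. In this subsection the parameter is proper time, which (\ref{var}) allows.

In the instantaneous frame of $v=R'$ we have $V=1$, $\phi^*=Q$ and $e=Q\,\bn\times(\bn\times\mathbf v')$. Equations (\ref{F}) and (\ref{T}) give
\[
F^a=\tfrac23Q^2(v'\cdot v')\,v^a,\qquad T^{ab}=\tfrac23Q^2\big(v^{a\prime}v^b-v^{b\prime}v^a\big).
\]
With $S^{ab}=0$, eq.~(\ref{var}) forces $P=m_0v-\frac23Q^2v'$ for some $m_0$. Contracting $P'=F$ with $v$ shows that $m_0$ is constant, and what remains is
\[
m_0v'=\tfrac23Q^2\big(v''+(v'\cdot v')\,v\big).
\]
This is the Lorentz-Dirac equation, with the bound momentum known from flat space \cite{Teit}. It checks (\ref{F}) and (\ref{T}) beyond slow motion.

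Here $m_0=P\cdot v>0$, so any nonzero proper acceleration $a$ grows exponentially. Since $M^2=m_0^2-\frac49Q^4a^2$, the Bondi momentum would become spacelike in finite proper time. In this model, therefore, (H2) excludes the runaway solutions discussed in \cite{Q}.

\subsection{Crossing of center of mass cuts}

Some hypothesis is needed in Theorem \ref{t2}. Take $C=0$ everywhere. On $u=0$ take $m=M$, $J^{ab}=0$, $\phi=Q$ and $e=\bn\times(\bn\times\mathbf d)$, with $\mathbf d$ a constant vector. Let $e$ vanish outside a short interval of $u$, and extend the data by (\ref{bianchi}). Then (H1) and (H2) hold, and $u=0$ is a center of mass cut for every $\kappa$ and $\nu$.

For $\nu=0$, the linearization of $Z\mapsto(\cD Z-\cG[Z],\,J^{ib}P_b)$ at this cut is
\[
V\mapsto\big(\cD w,\ \tfrac23MQ\,\mathbf d\,v^0-M^2\mathbf v-MQ\av{w\,e}\big).
\]
It is onto. Its kernel is one-dimensional, given by $w=0$ and $\mathbf v=\frac{2Q}{3M}\mathbf d\,v^0$. The nearby center of mass cuts thus form a curve with this tangent. Here $L=\frac23|\mathbf d|^2$ and $\varepsilon=\sqrt L\,|Q|/M$, so
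\[
|\mathbf v|=\sqrt{2/3}\;\varepsilon\,|v^0| .
\]
If $\varepsilon>\sqrt{3/2}$, then $V$ changes sign and the nearby cuts cross $u=0$.

Now let $\mathbf d\to0$ with $Q\mathbf d$ fixed. The crossing persists while $L\to0$. For $\nu\ne0$ the linearization changes by $O(L)$, so the crossing occurs there too, including for nice sections. No bound on the luminosity alone can therefore replace (\ref{eps}) in the class of data (H1), (H2).

\section{Final remarks}

We have shown that center of mass cuts exist for bounded Einstein-Maxwell data of any strength with positive final mass. When $\varepsilon<1/2$ they form a unique foliation, on which the center of mass and spin satisfy exact equations. The vacuum case is included by setting $e=\phi=0$.

As in \cite{KQ,Q}, the worldline lives in an auxiliary Minkowski space, and its motion is expressed through the fields at $\scri$. Predicting those fields still requires a solution in the interior. The examples of Section 5 are solutions of the equations at $\scri$, and we have not constructed interiors for them.

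We do not claim that the constant $1/2$ is optimal, although crossing can occur once $\varepsilon>\sqrt{3/2}$. The number $\varepsilon$ is built from quantities that numerical simulations extract at $\scri$. Evaluating it along a merger would test the hypothesis of Theorem \ref{t2} in the strong field regime, and this has not been done here.

\begin{thebibliography}{99}
\bibitem{LIGO} B. P. Abbott et al., Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{KQ} C. N. Kozameh, G. D. Quiroga, Center of mass and spin for isolated sources of gravitational radiation, arXiv:1311.5854.
\bibitem{Q} G. D. Quiroga, Sources of gravitational waves in asymptotically flat Einstein-Maxwell spacetime, arXiv:1711.11384.
\bibitem{ANK} T. M. Adamo, E. T. Newman, C. N. Kozameh, Null geodesic congruences, asymptotically flat space-times and their physical interpretation, arXiv:0906.2155.
\bibitem{KNQ} C. N. Kozameh, J. I. Nieva, G. D. Quiroga, A relativistic center of mass in general relativity, arXiv:1911.09149.
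\bibitem{Mor88} O. M. Moreschi, Class. Quantum Grav. \textbf{5}, 423 (1988).
\bibitem{NR} K. Mitman et al., Phys. Rev. D \textbf{106}, 084029 (2022); A. Khairnar et al., arXiv:2603.24661.
\bibitem{MD} O. M. Moreschi, S. Dain, J. Math. Phys. \textbf{39}, 6631 (1998), arXiv:gr-qc/0203075.
\bibitem{DM} S. Dain, O. M. Moreschi, General existence proof for rest frame systems in asymptotically flat space-time, arXiv:gr-qc/0203048.
\bibitem{Mor03} O. M. Moreschi, Unambiguous angular momentum of radiative spacetimes and asymptotic structure in terms of the center of mass system, arXiv:gr-qc/0305010.
\bibitem{Helfer} A. D. Helfer, Angular momentum of isolated systems, arXiv:0709.1078.
\bibitem{COS} G. Comp\`ere, R. Oliveri, A. Seraj, JHEP \textbf{10} (2020) 116, arXiv:1912.03164.
\bibitem{CKWWY} P.-N. Chen, J. Keller, M.-T. Wang, Y.-K. Wang, S.-T. Yau, Evolution of angular momentum and center of mass at null infinity, arXiv:2102.03221.
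\bibitem{JP} R. Javadinezhad, M. Porrati, Three puzzles with covariance and supertranslation invariance of angular momentum flux (with solutions), arXiv:2312.02458.
\bibitem{KSW} S. Klainerman, D. Shen, J. Wan, A canonical foliation on null infinity in perturbations of Kerr, arXiv:2412.20119.
\bibitem{NP} E. T. Newman, R. Penrose, J. Math. Phys. \textbf{7}, 863 (1966).
\bibitem{DS} T. Dray, M. Streubel, Class. Quantum Grav. \textbf{1}, 15 (1984); T. Dray, Class. Quantum Grav. \textbf{2}, L7 (1985).
\bibitem{WZ} R. M. Wald, A. Zoupas, Phys. Rev. D \textbf{61}, 084027 (2000); A. M. Grant, K. Prabhu, I. Shehzad, arXiv:2105.05919.
\bibitem{FN} \'E. \'E. Flanagan, D. A. Nichols, Phys. Rev. D \textbf{95}, 044002 (2017).
\bibitem{BGP} B. Bonga, A. M. Grant, K. Prabhu, Angular momentum at null infinity in Einstein-Maxwell theory, arXiv:1911.04514.
\bibitem{Dixon} W. G. Dixon, Proc. R. Soc. Lond. A \textbf{314}, 499 (1970).
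\bibitem{Deim} K. Deimling, \emph{Nonlinear Functional Analysis}, \S8 (Springer, 1985).
\bibitem{Teit} C. Teitelboim, Phys. Rev. D \textbf{1}, 1572 (1970).
\end{thebibliography}

\end{document}
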